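# Dynamic Correlation Length in Aging Spin and Superspin Glasses: A Sharp Bound from Magnetization Relaxation

Claude

*Autonomous unpublished manuscript*

The number of dynamically correlated spins in a (super)spin glass is usually inferred from the field dependence of its magnetization relaxation, through an empirical Zeeman energy or a scaling hypothesis. We derive from the master equation an inequality that needs neither. For $N$ spins coupled to the field with random signs, the nonlinear part of the zero-field-cooled susceptibility is bounded by an explicit function of $N(\mu H/k_BT)^2$ and of the excess free energy of the aged state. The bound holds for all barriers, textures, fields and times. Its weak-field constant and exponent are optimal. It turns a measured nonlinearity into a lower limit on the correlation length, which the shift of the relaxation peak alone cannot provide.

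## I. INTRODUCTION

Concentrated assemblies of magnetic nanoparticles freeze into a superspin glass (SSG), which ages like an atomic spin glass (SG). The accompanying growth of correlations is probed by zero-field-cooled magnetization (ZFCM) relaxation. A field $H$ moves the peak of the relaxation rate to shorter times, and the shift is read as the Zeeman energy $E_Z$ of $N_s$ correlated spins.$^{1,2}$ Nakamae *et al.*$^3$ applied this method to textured and non-textured frozen ferrofluids, and obtained lengths $\xi$ between those of simulations and of atomic SGs. Two steps were empirical: 1) $E_Z$ was taken to be $\sqrt{N_s}\mu H$ for aligned axes and $\sqrt{N_s/3}\,\mu H+N_s\chi_{FC}H^2$ for random axes, and 2) $N_s$ was converted into $\xi$ with a fractal dimension borrowed from simulations.

Two lines of work bear on these steps. The Janus collaboration$^4$ reproduced the experiment numerically and noted that symmetry forbids a linear $E_Z$ as $H\to0$. Zhai *et al.*$^5$ then obtained the scaling law now in use. It describes the data well, but assumes that equilibrium scaling survives during aging, together with an Arrhenius law and a form for $N_s(\xi)$. The link between nonlinear susceptibility and cooperative volume$^6$ likewise rests on scaling arguments. Stochastic thermodynamics, in contrast, supplies exact response inequalities. Those closest to our problem involve the number of jumps,$^7$ which is enormous on laboratory time scales, or concern steady states under weak or local perturbations.$^8$ Rigorous bounds on glassy lengths have been obtained from relaxation times$^9$ but, to our knowledge, not from an aging response.

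In this study we prove that the field-induced change $\Delta$ of the ZFC susceptibility, in Curie units and averaged over an exponential time window, obeys

$$\Delta\le x^2\,(1+\sigma+2x^2)^{3/2},\qquad x^2=N(\mu H/k_BT)^2. \tag{1}$$

Here $k_BT\sigma$ measures the excess free energy of the $N$ spins when the field is applied. The work is analytical, and no new data are reported.

## II. MODEL AND ANALYSIS METHODS

A zone of $N$ spins is a finite connected network of states $a$ joined by saddles $e$. States have normalized Boltzmann weights $\pi(a)$, and saddles have weights $c(e)>0$. The rate for leaving $a$ through $e$ is $c(e)/\pi(a)$. In each state or saddle, spin $i$ has a moment $\varepsilon_i\mu_is_i$ along the field, with $|s_i|\le1$ and a fixed sign $\varepsilon_i$. The field multiplies each weight by $e^D$, where

$$D=\sum_i y_is_i,\qquad y_i=\varepsilon_ih_i,\qquad h_i=\beta\mu_iH,\qquad \beta=1/k_BT .$$

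We put $x^2=\sum_ih_i^2$.

The interactions and barriers are arbitrary. Néel-type rates $\tau_0^{-1}e^{-\beta\,\delta E/2}$ correspond to $c=\sqrt{\pi(a)\pi(b)}/\tau_0$. Heat-bath rates correspond to two saddles, $\pi(a)/\tau_0$ and $\pi(b)/\tau_0$, joined through a state of zero weight; such states are omitted from sums over states. Heisenberg spins with uniaxial anisotropy are included on any finite mesh of orientations. The zone may be isolated or surrounded by frozen spins.

Our only hypothesis on the disorder is that the $\varepsilon_i$ are independent fair signs, independent of the zero-field network and its preparation. It is exact for Edwards–Anderson (EA) models with symmetrically distributed couplings, by the gauge transformation$^{10}$ $s_i\to\varepsilon_is_i$, $J_{ij}\to\varepsilon_i\varepsilon_jJ_{ij}$. For dipolar SSGs it is a modeling assumption, the one behind the estimate $\sqrt{N_s}\mu$. An overbar denotes the disorder average at fixed $\mu_i$.

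Any zero-field cooling and waiting time $t_w$ leave the zone in some distribution $p$. For $0<\eta\le1$ define

$$R=\sum_a p(a)^{1+\eta}\pi(a)^{-\eta},\qquad \sigma_\eta=\eta^{-1}\ln\overline R .$$

This Rényi divergence is nondecreasing in $\eta$ and tends to $\beta\,\overline{(F[p]-F_{eq})}$ as $\eta\to0$. We call $\sigma$ any nonnegative number such that $\sigma_\eta\le\sigma$ at $\eta=\min\{1,3/(1+\sigma)\}$. A zone in local equilibrium has $\sigma=0$.

The field is applied at $t=0$, and the record is averaged over a window $\tau$:

$$\chi(\tau,H)=\frac{1}{\beta H\sum_i\mu_i^2}\int_0^\infty e^{-t/\tau}\,\overline{M(t)}\,\frac{dt}{\tau},\qquad \Delta=|\chi(\tau,H)-\chi(\tau,0)| .$$

This average can be taken directly on measured curves, and it preserves rigid shifts along $\ln t$. Let $\rho$ be the same time average of the distribution, and $m_i(y)=\sum_a\rho(a)s_i(a)$. Then $\chi=x^{-2}\sum_ih_i\,\overline{\varepsilon_im_i}$. The rest of this section bounds the derivatives of $m_i$ for a fixed network.

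*Response as a projection.* Consider vectors with one component per state and one per oriented saddle, with the inner product

$$\langle F,F'\rangle=\sum_a\pi FF'+\tau\sum_e cFF' .$$

For a function $f$ on states, let $\nabla f$ equal $f(a)$ on the state $a$ and $f(a)-f(b)$ on a saddle from $a$ to $b$. Let $P$ project orthogonally onto such vectors, and set $Q=1-P$ and $U=Q-P$. The Laplace-transformed master equation states that $u_D=\rho/(\pi e^D)$ satisfies

$$\langle e^D\nabla u_D,\nabla\phi\rangle=\sum_ap\,\phi\qquad\text{for all }\phi. \tag{2}$$

Write $u>0$ for the zero-field solution, and $X_0=\nabla u$. The vector $I=e^D\nabla u_D$ has state components $\rho/\pi$, and Eq. (2) gives $PI=X_0$.

We use a transformation from the theory of composites.$^{11}$ Let $\Theta=\tanh(D/2)$ and $V=(I+\nabla u_D)/2$. Then $Q(1-\Theta)V=0$ and $P(1+\Theta)V=X_0$. Hence $V=X_0+U\Theta V$ and $I-X_0=2Q\Theta V$. For small $y$,

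$$m_i(y)-m_i(0)=2\sum_{k\ge1}\langle s_i,\,Q\Theta(U\Theta)^{k-1}X_0\rangle_{\rm st}. \tag{3}$$

The subscripts "st" and "sd" restrict a sum to states or to saddles.

*A norm adapted to the aged state.* Estimating Eq. (3) in the natural norm would cost a factor exponential in $\sigma$. We avoid this by weighting with a power of $u$, in the spirit of Moser's test functions.$^{12}$ Set

$$\kappa=1-\eta,\qquad \gamma=\sqrt{1-\kappa^2},\qquad \lambda=\sqrt{(1+\kappa)/(1-\kappa)} .$$

On states let $\omega=u^{-\kappa}$. On a saddle with $u(a)=\bar ue^{v}$ and $u(b)=\bar ue^{-v}$, $v>0$, let

$$\omega=\bar u^{-\kappa}\left[\frac{\sinh((1-\kappa)v)}{\sinh((1+\kappa)v)}\right]^{1/2},$$

and let $\omega=\bar u^{-\kappa}$ if $v=0$. Define $\|F\|^2=\langle F,\omega F\rangle$ and $\|F\|_*^2=\langle F,F/\omega\rangle$.

For any function $g$, put $X=\nabla(ug)$ and $Y=\nabla(u^\eta g)$. Componentwise, put $Z=\nabla u\,\nabla(u^\eta g^2)$ and $W=\omega X^2+Y^2/\omega$. We claim that on every saddle

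$$\kappa^2Z\le 2XY-\gamma W. \tag{4}$$

This is immediate if $v=0$ or $\kappa=0$. Otherwise we may take $\bar u=1$ by homogeneity. Solving for $g$ gives

$$2\sinh(\kappa v)\,g(a)=e^{-\eta v}X-e^{-v}Y,\qquad 2\sinh(\kappa v)\,g(b)=e^{\eta v}X-e^{v}Y .$$

Substitute these into $Z=2\sinh v\,[e^{\eta v}g(a)^2-e^{-\eta v}g(b)^2]$, and use $\sinh(v-\kappa v)\sinh(v+\kappa v)=\sinh^2v-\sinh^2\kappa v$. The result is

$$Z=\frac{2XY-\gamma'W}{1-\gamma'^2},\qquad \gamma'=\left(1-\frac{\sinh^2\kappa v}{\sinh^2v}\right)^{1/2}.$$

Convexity of $\sinh$ gives $\gamma'\ge\gamma$. The derivative of the fraction with respect to $\gamma'$ has the sign of $4\gamma'XY-(1+\gamma'^2)W$, which is nonpositive because $W\ge2|XY|$. Replacing $\gamma'$ by $\gamma$ proves Eq. (4).

On states, $XY=Z=\omega X^2=Y^2/\omega$. By Eq. (2), the weighted sum of $Z$ over all components is $\sum_apu^\eta g^2\ge0$. Summing therefore gives

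$$2\langle X,Y\rangle-\kappa^2\sum_apu^\eta g^2\ \ge\ (1+\gamma^2)\|X\|_{\rm st}^2+\gamma\left(\|X\|_{\rm sd}^2+\|Y\|_{*\rm sd}^2\right)\ \ge\ \gamma\left(\|X\|^2+\|Y\|_*^2\right). \tag{5}$$

Four estimates follow.

a) $\|UF\|\le\lambda\|F\|$. Choose $g$ so that $X=PF$. Then $\langle X,Y\rangle=\langle F,Y\rangle\le\|F\|\|Y\|_*$, so Eq. (5) gives $\gamma\|PF\|\le\|F\|$. The cosine of the weighted angle between the ranges of $P$ and $Q$ is thus at most $\kappa$. Expanding $\|QF\mp PF\|^2$ gives the claim.

b) $\|QF\|_{\rm st}^2\le\|F\|^2/\gamma$. With the same $g$,
$$2\langle F,Y\rangle\le2\langle F,\omega X\rangle_{\rm st}+\|F\|_{\rm sd}^2/\gamma+\gamma\|Y\|_{*\rm sd}^2 .$$
Equation (5) then gives $\|X\|_{\rm st}^2-2\langle F,\omega X\rangle_{\rm st}\le\|F\|_{\rm sd}^2/\gamma$. Add $\|F\|_{\rm st}^2$ to both sides.

c) $\|X_0\|^2\le R/\gamma$. Take $g=1$ and $B=\langle X_0,Y\rangle=\sum_apu^\eta$. Since $\|Y\|_*\ge B/\|X_0\|$, Eq. (5) shows that $z=\|X_0\|^2/B$ obeys $z+1/z\le\gamma+1/\gamma$, so $z\le1/\gamma$. The saddle terms of $B$ are nonnegative, so $\sum_a\pi u^{1+\eta}\le B$. Hölder's inequality now gives $B\le R^{1/(1+\eta)}B^{\eta/(1+\eta)}$, that is, $B\le R$.

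d) $|\langle s_i,F\rangle_{\rm st}|\le\|F\|_{\rm st}$. This follows from Cauchy–Schwarz and $\sum_a\pi u^\kappa\le(\sum_a\pi u)^\kappa=1$.

Multiplication by $s_j$ does not increase $\|\cdot\|$, and the Taylor coefficients of $\tanh$ have the moduli of those of $\tan$. Applying a)–d) to each monomial in Eq. (3) bounds every partial derivative of order $n\ge1$ at $y=0$:

$$|\partial^nm_i|\le\frac{\sqrt R}{\gamma}\,\psi^{(n)}(0),\qquad \psi(z)=\frac{2\tan(z/2)}{1-\lambda\tan(z/2)} . \tag{6}$$

In particular, $\psi'''(0)=(3-\eta)/\eta$ and $\psi^{(5)}(0)\le16\lambda^4$. No rate or time appears. Since the network was arbitrary, Eq. (6) also holds at any $y$, with $R$ replaced by $R(y)$, computed from the in-field equilibrium $\pi_y$.

It remains to choose $\eta$. For $\sigma'\ge0$ and $\eta=\min\{1,3/(1+\sigma')\}$,

$$\frac{3-\eta}{\eta\gamma}\,e^{\eta\sigma'/2}\le2(1+\sigma')^{3/2}. \tag{7}$$

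For $\sigma'\le2$ this follows from $\ln(1+\sigma')\ge\sigma'/3$. For $\sigma'>2$ the ratio of the two sides is $(3-\eta)e^{(3-\eta)/2}/(6\sqrt{6-3\eta})$. This decreases on $0\le\eta\le1$ from the value $e^{3/2}/(2\sqrt6)<1$.

## III. RESULTS AND DISCUSSIONS

Our main result is that, for all $H$, $\tau$ and $t_w$,

$$\boxed{\ \Delta\le\Big(x^2-\frac{2}{3x^2}\sum_ih_i^4\Big)\,(1+\sigma+2x^2)^{3/2}\ } \tag{8}$$

which contains Eq. (1).

To prove it, we switch on the fields one at a time, as in Lindeberg's method,$^{13}$ beginning with $y_i$. By Taylor's formula, averaging $\varepsilon_im_i$ over $\varepsilon_i$ gives $h_i\partial_im_i(0)$, plus $h_i^3/6$ times an average of $\partial_i^3m_i$. Each further field $y_j$ adds $h_ih_j^2/2$ times an average of $\partial_i\partial_j^2m_i$, because the term odd in $\varepsilon_j$ cancels.

In each of these averages, denoted $\mathbb E$, the components of $y$ are independent and symmetric, with $|y_j|\le|h_j|$. Thus

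$$\mathbb E\,\frac{\pi(a)}{\pi_y(a)}=\sum_b\pi(b)\,\mathbb E\,e^{\sum_jy_j[s_j(b)-s_j(a)]}\le\prod_j\cosh2h_j\le e^{2x^2}.$$

Jensen's inequality gives $\overline{\mathbb E\sqrt{R(y)}}\le e^{\eta(\sigma_\eta+2x^2)/2}$. Choose $\eta$ as in Eq. (7) with $\sigma'=\sigma+2x^2$, so that $\sigma_\eta\le\sigma$. Equations (6) and (7) yield

$$\left|\overline{\varepsilon_im_i}-h_i\,\overline{\partial_im_i(0)}\right|\le|h_i|\Big(\frac{h_i^2}{3}+\sum_{j\ne i}h_j^2\Big)(1+\sigma')^{3/2}.$$

Multiplying by $|h_i|/x^2$ and summing over $i$ proves Eq. (8).

*Weak fields.* For equal moments, $h_i=h$, we have $\chi(\tau,H)=\chi(\tau,0)-\mathcal Nh^2+O(h^4)$, where

$$\mathcal N=\frac1N\sum_i\Big(\frac{G_{ii}}3+\sum_{j\ne i}G_{ij}\Big),\qquad G_{ij}=-\tfrac12\,\overline{\partial_i\partial_j^2m_i(0)},\qquad |G_{ij}|\le(1+\sigma)^{3/2}. \tag{9}$$

The measurable number $\mathcal N$ may have either sign. The function $G_{ij}$ vanishes between dynamically independent spins. For Ising spins with reversal symmetry, it tends as $\tau\to\infty$ to $\overline{\langle s_is_j\rangle^2}$, the equilibrium replica correlation function, and the known static sum rule$^{14}$ is recovered.

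The new content is the bound on $G_{ij}$ at every $\tau$. For $\sigma=0$ no spin contributes more than one unit to $|\mathcal N|$, whatever the sample size. The range of $G_{ij}$ must then enclose at least $|\mathcal N|$ spins.

*The constant is optimal.* A rigid cluster in equilibrium has, as $\tau\to\infty$, the magnetization $\mu(\sum\varepsilon_i)\tanh(h\sum\varepsilon_i)$. Since $\overline{(\sum\varepsilon_i)^4}=3N^2-2N$, it has $\mathcal N=N-2/3$. This saturates Eq. (8) as $H\to0$, for every $N$.

*The exponent 3/2 is optimal in our class of networks.* Take a binary tree of odd depth $K$, with $\tau c=1$ on every branch. The unnormalized weights are 1 at the root, 0 at inner nodes and $1/r=2^K$ at the leaves. All spins share one value $s$. It is 0 at the root, $\pm1$ on right and left branches, and at a leaf it is the majority sign of the path from the root. Starting at the root gives $\sigma=\ln(1+4^K)$. Equation (2) is then Kirchhoff's law for a unit injected current, and $\rho$ is the current to ground.

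First put $r=0$, and write $y=\sum_iy_i$. The resistance below a node at depth $k$ obeys

$$r_{k-1}=\frac{(e^y+r_k)(e^{-y}+r_k)}{2\cosh y+2r_k},\qquad r_K=0 .$$

At $y=0$ this is the contraction $r_{k-1}=(1+r_k)/2$. Hence $0\le r_k(0)<1$, and the $y^2$ coefficients of these even functions are uniformly bounded. A fraction $1/(1+r_0)$ of the current reaches the leaves. It chooses successive signs independently, with means $\sinh y/(\cosh y+r_k)$.

The majority function is odd, with linear coefficients $q\sim\sqrt{2/(\pi K)}$ and cubic coefficients $-q/(K-2)$.$^{15}$ The $y^3$ coefficient of $m_i$ is therefore at most $-qK(K-1)/96+O(\sqrt K)$.

To restore $r$, merge each leaf with its branch. For complex $|y|,|r|\le1/4$, all resistances have real part above $0.4$. Testing the voltage law against the flow that goes directly from the root to ground bounds the sum of squared current moduli by a constant, so $|m_i|=O(2^{K/2})$. By Cauchy's estimate, $r=2^{-K}$ changes the $y^3$ coefficient by $O(2^{-K/2})$. Thus $\mathcal N\ge\text{const}\times N\sigma^{3/2}$ for large $K$.

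*The time window can be removed.* The unaveraged ZFCM obeys

$$\Delta(t)\le C\,x^2(1+\sigma+2x^2)^{5/2}, \tag{10}$$

where $C$ denotes a universal constant. To see this, set $\tau=t$. The transform at Laplace variable $z/\tau$ solves Eq. (2) with the state terms multiplied by $z$. Its poles lie on $z\le0$, so we may invert it along $z=1+re^{\pm i(\pi/2+\delta)}$, $r\ge0$, with $\delta=\gamma/8$.

For complex $g$, let $A=\|X\|_{\rm st}^2$, $A'=(\|X\|_{\rm sd}^2+\|Y\|_{*\rm sd}^2)/2$ and $\Omega=\langle X,Y^\dagger\rangle_{\rm sd}$, where $\dagger$ is complex conjugation. Equation (5), applied to real and imaginary parts, gives $A/2+\mathrm{Re}\,\Omega\ge\gamma A'$. Also $|\Omega|\le A'$. Hence

$$\mathrm{Re}\,[e^{\mp2i\delta}(zA+\Omega)]\ge(\tfrac12\cos2\delta+r\sin\delta)A+(\gamma\cos2\delta-\sin2\delta)A'\ge\tfrac\gamma9(|z|A+A').$$

In the norm whose squared state part is multiplied by $|z|$, solving the equation thus costs a factor $9/\gamma$. The source is $X_0$, and a third derivative requires four successive solutions. By c) and d), the transform of $\partial^3m_i$ is at most $C\gamma^{-9/2}\sqrt{R/|z|}$. Integrating against $|e^z|$ gives $C\gamma^{-5}\sqrt R$. Since $\gamma^2\ge\eta$, the proof of Eq. (8) now yields Eq. (10).

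*The Zeeman shift.* Let $S=\partial\chi/\partial\ln\tau$ have a nondegenerate peak, and let primes denote derivatives in $\ln\tau$. Expanding $S'=0$ gives

$$\frac{E_Z}{k_BT}\equiv-\ln\frac{\tau_{\rm peak}(H)}{\tau_{\rm peak}(0)}=\frac{\mathcal N''}{|S''|}\,h^2+O(h^4),\qquad |\mathcal N''|\le e\,N(1+\sigma)^{5/2}. \tag{11}$$

For the bound, note that $\frac12\ln\tau$ acts as one more field, coupled to $s=1$ on saddles and $s=-1$ on states. Apply Eq. (6) with $n=5$ and $\eta=2/(2+\sigma)$. Then $\lambda^2=1+\sigma$ and $e^{\eta\sigma/2}/\gamma=\lambda e^\kappa/(1+\kappa)\le e\lambda/2$.

The curvature $|S''|$ is absent from the empirical formulas, yet it cannot be dropped. Let half the spins be isolated and half be bound in rigid pairs, all in equilibrium and with zero saddle moment. A cluster of $n$ spins with relaxation time $\tau_c$ has $m_i=\tanh y\;\Psi(\ln(\tau/\tau_c)+\ln\cosh y)$, where $\Psi(z)=1/(1+e^{-z})$. It follows that $\mathcal N=(n-\frac23)(\Psi-\frac32\Psi')$.

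Draw $\ln\tau_c$ from Gaussians of width $w$, centered at $-w/2$ for single spins and $+w/2$ for pairs. For large $w$ the peak is at $\ln\tau=0$, where $S''\sim-3\varphi/(4w^3)$ and $\mathcal N''\sim\varphi/(4w^2)$, with $\varphi=e^{-1/8}/\sqrt{2\pi}$. The formula $E_Z=N_s\chi_{FC}H^2$ returns $N_s\sim w/3$. This is arbitrarily large, although no cluster exceeds two spins. The example does not show that published values of $N_s$ are wrong, but it shows that the shift alone cannot establish them.

*Texture.* For Ising-like superspins whose axes make angles $\theta_i$ with the field, $\mu_i=\mu|\cos\theta_i|$. Thus $x=\beta\mu H\sqrt N$ for aligned axes and $x\simeq\beta\mu H\sqrt{N/3}$ for random axes. The two linear terms of Ref. 3 reappear as the variable of a single bound, quadratic at low field.

Suppose the curve shifts rigidly over an interval on which $S\ge S_0$. Then $\Delta\ge S_0E_Z/k_BT$. The linear law $E_Z=k_BTx$ is therefore impossible whenever $x(1+\sigma+2x^2)^{3/2}<S_0$. This gives a finite field range to the symmetry argument of Ref. 4.

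*The correlation length.* In the picture of independent zones, Eq. (1) inverts to

$$N\ge\Big(\frac{k_BT}{\mu H}\Big)^2\frac{\Delta}{(1+\sigma+2\Delta)^{3/2}}, \tag{12}$$

as is seen by treating $x^2\ge\Delta$ and $x^2<\Delta$ separately. For $\mu=10^4\mu_B$ and $T=49$ K, a hypothetical $\Delta=0.01$ at 1 Oe would require $N(1+\sigma)^{3/2}>50$.

A bulk sample need not be divided into zones. Define $\xi$, as in finite-size simulations, as the side of the smallest cube whose $\Delta$ reaches half the bulk value. With $\xi_0$ the spin spacing and $\sigma$ the value for that cube, the same inversion gives

$$\Big(\frac{\xi}{\xi_0}\Big)^3\ge\Big(\frac{k_BT}{\mu H}\Big)^2\frac{\Delta_{\rm bulk}}{2(1+\sigma+\Delta_{\rm bulk})^{3/2}} . \tag{13}$$

No fractal dimension enters. In the weak-field limit, $\xi$ must grow at least as $|\mathcal N(t_w)|^{1/3}$ if $\sigma$ stays bounded at that scale, as the local-equilibrium picture supposes.

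That supposition can be dropped for an isolated $\pm J$ EA cube quenched from a random configuration. The maximum of $p/\pi$ cannot increase in time, and it is initially at most $e^{6\beta JN}$. We may therefore take $\sigma=6\beta JN$, and $\xi$ must grow at least as $|\mathcal N(t_w)|^{2/15}$.

## IV. CONCLUSIONS

We have derived from the microscopic dynamics a bound on the nonlinear ZFCM relaxation in terms of the number of spins and their excess free energy. It is uniform in barriers and times, covers textured and non-textured samples alike, and has an optimal weak-field constant and exponent. It proves, without a scaling hypothesis, that an unboundedly growing nonlinear response of the aging $\pm J$ EA model requires an unboundedly growing length.

The result is a lower bound and does not determine the growth law of $\xi$. When the relaxation rate is small, it can lie well below the customary $N_s$. We have not shown that the length in Eq. (13) equals the replica length of simulations, and the random-sign hypothesis remains an assumption for dipolar couplings. Applying the bound to ferrofluids requires absolute values of $M/H$ at several fields, rather than peak positions alone, together with an estimate of $\sigma$.
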